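\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uD}{\underline{D}}
\newcommand{\uS}{\underline{S}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\LP}{\mathrm{LP}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{The Bee-Identification Error Exponent\\ with Any Number of Absentee Bees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tandon, Tan and Varshney proved that when a constant fraction of $2^{nR}$ bees is absent, the bee-identification error exponent is $|E(R)-R|^+$, where $E$ is the reliability function of the channel. They left open the case of a vanishing fraction. We characterize the exponent \emph{exactly} for $2^{n\rho}$ absentees, for every $0\le\rho\le R$, and so down to a single absentee. On the binary symmetric channel it equals $E(R)-\rho$ at all rates at which their exponent is positive. At every rate it is the exponent of the smallest value of a two-term sum over the distances of the code. Hence a positive exponent is attained by independent decoding only if $\rho=R$. We also characterize the capacity, prove the strong converse, and evaluate the capacity in closed form for crossover probabilities $p\ge0.13$. For general discrete memoryless channels we give an exact formula with one more term.
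\end{abstract}

\begin{IEEEkeywords}
Bee-identification problem, absentee bees, error exponent, joint decoding, union bound, strong converse.
\end{IEEEkeywords}

\section{Introduction}

A hive holds $m$ bees. Bee $i$ wears a barcode $c_i$ of length $n$, which is the $i$-th row of a codebook $\cC$. When the hive is photographed, a uniformly random set $J$ of $k$ bees is missing. The other $m-k$ barcodes appear in uniformly random order, each corrupted independently by a discrete memoryless channel (DMC) $W$. The decoder knows $\cC$ and must name every bee in the image. The main example is the binary symmetric channel BSC($p$), $0<p<1/2$.

Tandon, Tan and Varshney introduced the problem for $k=0$ in~\cite{TTV1}, where joint decoding of the barcodes outperforms independent decoding. In~\cite{TTV2} they took $m=2^{nR}$ and $k=\alpha m$ with $\alpha\in(0,1)$ fixed. They proved that the best error exponent is
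\begin{equation}\label{eq:old}
|E(R,W)-R|^+,
\end{equation}
where $E(R,W)$ is the reliability function and $|x|^+=\max(0,x)$, and that independent decoding attains it. They proposed the case in which $\alpha$ varies with $n$ as future work. That case is the subject of this paper. For $k=2^{n\rho}$ with $0<\rho<R$, the bounds of~\cite{TTV2} only place the exponent between \eqref{eq:old} and $|E(\rho,W)-R|^+$.

For $k=0$, Tamir and Merhav~\cite{TM} improved the achievable exponents, and Kiah, Vardy and Yao~\cite{KVY} gave efficient joint decoders. Shahi, Tuninetti and Devroye~\cite{STD} related the recovery of a full permutation to a sum of squared Bhattacharyya coefficients. Our treatment of cycles and swaps follows theirs. A sublinear number of unmatched items was considered by Dai, Cullina and Kiyavash~\cite{DCK} in the alignment of random Gaussian databases. Their threshold is linear in $\log k/\log m$, which parallels \eqref{eq:capexplicit} below. Here the barcodes are designed, so a converse must hold for every codebook.

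\subsection{Error Exponent for a General Number of Absentees}

Logarithms are to base $2$. As in~\cite{TTV2}, we assume throughout that some output letter $y_0$ has $w_0\triangleq\min_xW(y_0|x)>0$. Let $\mathscr C(n,m)$ be the set of $m\times n$ codebooks. Let $P_{\rm e}(n,m)$ be the least average error probability of such a codebook in ordinary channel coding, so that $E(R,W)=\limsup_n-\frac1n\log P_{\rm e}(n,\lceil2^{nR}\rceil)$.

Let $D(\cC,k)$ be the bee-identification error probability under optimal decoding, and let $\uD(n,m,k)$ be its minimum over $\mathscr C(n,m)$. For $R>0$ and $0\le\rho\le R$, take any integers with
\begin{equation}\label{eq:seq}
\tfrac1n\log m_n\to R,\qquad \tfrac1n\log k_n\to\rho,\qquad 1\le k_n\le\tfrac34m_n,
\end{equation}
and put
\[
E_{\uD}(R,\rho)\triangleq\limsup_{n\to\infty}-\frac1n\log\uD(n,m_n,k_n).
\]
We will show that the choice of sequences is immaterial. The upper limit on $k_n$ costs nothing: if $k\ge m/2$ and $m-k=2^{n\sigma+o(n)}$, then \cite[Lemmas 1--3]{TTV2} already give the exponent $|E(R,W)-\sigma|^+$.

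For a binary-input channel put $Z\triangleq\sum_y\sqrt{W(y|0)W(y|1)}$. We call the channel \emph{reversible} if $0<Z<1$ and
\begin{equation}\label{eq:rev}
\sum_y\sqrt{W(y|0)W(y|1)}\,\log\frac{W(y|1)}{W(y|0)}=0,
\end{equation}
the sum being over the common support. This is the pairwise reversibility of~\cite{SGB}. Every binary-input symmetric channel satisfies \eqref{eq:rev}. For BSC($p$) we have $Z=\sqrt{4p(1-p)}$.

\subsection{Our Contributions}

Theorem~\ref{thm:main} characterizes $E_{\uD}(R,\rho)$ for all $R$ and $\rho$ on every reversible channel. Wherever \eqref{eq:old} is positive, the answer is $E(R,W)-\rho$.

Theorem~\ref{thm:cap} gives the capacity and the strong converse for $k\approx m^\beta$, $0\le\beta\le1$, with a closed form on noisy channels. Proposition~\ref{prop:bounds} gives computable bounds on the exponent. Proposition~\ref{prop:GV} shows that the lower one is always exact if and only if the Gilbert--Varshamov (GV) bound is tight.

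Theorem~\ref{thm:dmc} characterizes the exponent for general DMCs. Its proof shows that errors involving at most two observed bees determine the exponent.

\section{Bounds on the Error Probability}

Fix a codebook. Write $P_i=W^n(\cdot|c_i)$ and $\psi_i=\sqrt{P_i}$, and let
\[
A_{ij}\triangleq\sum_y\psi_i(y)\psi_j(y)\quad(i\ne j),\qquad A_{ii}\triangleq0,\qquad r_i\triangleq\sum_jA_{ij}.
\]
For an output word $y$, sort the indices by decreasing $P_i(y)$, with the smaller index first in a tie. Let $\rk_i(y)\in\{1,\dots,m\}$ be the position of $i$. We say that $j$ \emph{outranks} $i$ at $y$ if $\rk_j(y)<\rk_i(y)$. For an integer $L\ge1$, which will be roughly $m/k$, let
\[
\chi_{ba}(y)\triangleq\one\{\rk_b(y)<\rk_a(y)\le2L\},\qquad
\tilde A_{ba}\triangleq\sum_y\psi_a(y)\psi_b(y)\chi_{ba}(y),\qquad u_b\triangleq\sum_a\tilde A_{ba}.
\]
Our bounds use the three quantities
\[
S_0\triangleq\sum_{i,j}A_{ij}^2,\qquad
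S_1\triangleq\sum_{i,y}P_i(y)\min\Big\{1,\frac{\rk_i(y)-1}{L}\Big\},\qquad
S_2\triangleq\frac1L\sum_bu_b^2 .
\]
Here $S_0$ accounts for two bees being swapped, and $S_1$ for one bee being taken for an absentee. The term $S_2$ accounts for a chain in which one bee is taken for a second, and the second for an absentee. Put $S(\cC,L)\triangleq S_0+S_1+S_2$, and let $\uS(n,m,L)$ be its minimum over $\mathscr C(n,m)$.

\subsection{Joint decoding based upper bound}

\begin{lemma}\label{lem:up}
For every codebook, $1\le k<m$ and $L\ge1$,
\[
D(\cC,k)\le4\max\{1,kL/m\}\,S(\cC,L).
\]
Also, $D(\cC,0)\le4S_0$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:up}.\end{IEEEproof}

\subsection{Second moment based lower bound}

\begin{lemma}\label{lem:low}
There is a polynomial $Q$, depending only on $W$, such that the following holds for $m\ge8$ and $0\le k\le3m/4$. Every $\cC\in\mathscr C(n,m)$ satisfies
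\begin{equation}\label{eq:swap}
D(\cC,k)\ge\min\{1,S_0\}/Q(n).
\end{equation}
Further, for $k,L\ge1$, $t\ge0$ and $1\le m'\le m/2$, with $\kappa\triangleq\min\{1,kL/m\}$,
\begin{equation}\label{eq:low}
\uD(n+t,m,k)\ge\frac{\kappa^2w_0^{2t}}{Q(n)}\min\{1,\uS(n,m',L)\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:low}.\end{IEEEproof}

\subsection{Reduction to the distance distribution}

For a binary codebook define
\[
\Omega(z)\triangleq\sum_{i\ne j}z^{\mathrm{d_H}(c_i,c_j)},
\]
where $\mathrm{d_H}$ is the Hamming distance and the pairs are ordered. Then $S_0=\Omega(Z^2)$ and $\sum_ir_i=\Omega(Z)$. Since $P_i\le\psi_i\psi_j$ wherever $j$ outranks $i$, we have the union bound
\begin{equation}\label{eq:union}
S_1\le\Omega(Z)/L.
\end{equation}
Union bounds can be exponentially loose. Conditions for their tightness on the BSC were studied by Barg and McGregor~\cite{BM} and by Burnashev~\cite{Bur}. The next lemma shows that \eqref{eq:union} is tight for \emph{every} codebook in the range that matters here.

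\begin{lemma}\label{lem:tight}
Let $W$ be reversible. Uniformly over all codebooks of length $n$ and all $L\ge1$,
\[
S_1\ge2^{-o(n)}\min\{1,\Omega(Z)/L\}.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:tight}.\end{IEEEproof}

\section{Bee-Identification Exponent and the Gain from Joint Decoding}

Until Section~\ref{sec:dmc}, the channel is reversible. Define
\begin{equation}\label{eq:Gamma}
\Gamma(R,\rho)\triangleq\limsup_{n\to\infty}-\frac1n\log\min_{\cC\in\mathscr C(n,\lceil2^{nR}\rceil)}\Big[\Omega(Z^2)+2^{-n(R-\rho)}\,\Omega(Z)\Big].
\end{equation}

\begin{theorem}\label{thm:main}
For all $R>0$ and $0\le\rho\le R$,
\begin{equation}\label{eq:main1}
E_{\uD}(R,\rho)=|\Gamma(R,\rho)|^+.
\end{equation}
If $E(R,W)>R$, then for all $0\le\rho\le R$,
\begin{equation}\label{eq:main2}
E_{\uD}(R,\rho)=E(R,W)-\rho.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

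\begin{remark}
Independent decoding has exponent \eqref{eq:old} for every $\rho$. Indeed, let $\lambda_i$ be the error probability of barcode $i$ and let $\lambda=\sum_i\lambda_i$. The failure probability is at most $\lambda$. By concavity it is at least $\EE[1-\exp(-\sum_{i\notin J}\lambda_i)]\ge\frac14(1-\exp(-\lambda))$. So whenever $E_{\uD}(R,\rho)>0$, independent decoding is optimal if and only if $\rho=R$. In the range of \eqref{eq:main2}, joint decoding gains exactly $R-\rho$.
\end{remark}

\begin{remark}
The exponent depends on the channel only through $Z$. For instance, it is the same for BSC($p$) and for the erasure channel with erasure probability $\sqrt{4p(1-p)}$.
\end{remark}

\begin{remark}
With exactly one absentee, the bee-identification exponent equals the reliability function whenever $E(R,W)>R$.
\end{remark}

\subsection{Capacity with a sublinear number of absentees}

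Fix a function $k(m)$ with $1\le k(m)\le m/2$ and $\log k(m)/\log m\to\beta\in[0,1]$. Following~\cite{TTV2}, define the $\epsilon$-capacity $C_{\uD}(\beta,\epsilon)$ as the supremum of the rates $R$ for which $\liminf_n\uD(n,m,k(m))\le\epsilon$, where $m=\lceil2^{nR}\rceil$. Let $R_0(z)\triangleq1-\log(1+z)$.

\begin{theorem}\label{thm:cap}
The equation $\Gamma(R,\beta R)=0$ has a unique positive solution $R^*_\beta$, and $C_{\uD}(\beta,\epsilon)=R^*_\beta$ for all $0\le\epsilon<1$. For $R>R_\beta^*$ the error probability tends to $1$. If $Z^2\ge0.45$, and in particular on BSC($p$) with $p\ge0.13$, then
\begin{equation}\label{eq:capexplicit}
R_\beta^*=\min\Big\{\frac{R_0(Z)}{1+\beta},\ \frac{R_0(Z^2)}2\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:cap}.\end{IEEEproof}

For $p=0.13$ the capacity is about $0.129$ at $\beta=1$ and $0.172$ at $\beta=1/2$. It stays at about $0.231$ for all $\beta\le0.117$.

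\subsection{Computation of the exponent}

Let $H$ be the binary entropy function. For $0<R<1$ define $\delta_{\GV}(R),\delta_{\LP}(R)\in(0,\frac12)$ by $H(\delta_\GV)=1-R$ and $H\big(\frac12-\sqrt{\delta_\LP(1-\delta_\LP)}\big)=R$. Put
\begin{align*}
V(\delta_0,z)&\triangleq\min_{\delta_0\le\delta\le1/2}\big[1-H(\delta)-\delta\log z\big],\\
\Psi(\delta_0)&\triangleq\min\big\{V(\delta_0,Z)-R-\rho,\ V(\delta_0,Z^2)-2R\big\}.
\end{align*}
The minimum in $V$ is attained at $\max\{\delta_0,z/(1+z)\}$. Thus $V(\delta_0,z)\ge R_0(z)$, with equality if $\delta_0\le z/(1+z)$.

\begin{proposition}\label{prop:bounds}
For $0<R<1$ we have $\Psi(\delta_\GV(R))\le\Gamma(R,\rho)\le\Psi(\delta_\LP(R))$.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:props}.\end{IEEEproof}

Let $R_1(z)\triangleq H\big(\frac12-\frac{\sqrt z}{1+z}\big)$, so that $R\ge R_1(z)$ means $\delta_\LP(R)\le z/(1+z)$. The two bounds meet if $R\ge R_1(Z^2)$. They also meet if $R\ge R_1(Z)$ and $R-\rho\le R_0(Z^2)-R_0(Z)$. In both cases
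\[
E_{\uD}(R,\rho)=\big|\min\{R_0(Z)-R-\rho,\ R_0(Z^2)-2R\}\big|^+.
\]

\begin{proposition}\label{prop:GV}
The following are equivalent.
\begin{enumerate}
\item $E_{\uD}(R,\rho)=|\Psi(\delta_\GV(R))|^+$ for every BSC, $0<R<1$ and $0\le\rho\le R$.
\item For each $0<\delta<\frac12$, binary codes of length $n$ and minimum distance at least $\delta n$ have at most $2^{n(1-H(\delta))+o(n)}$ words.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:props}.\end{IEEEproof}

\subsection{Extension to discrete memoryless channels}\label{sec:dmc}

Lemmas~\ref{lem:up} and~\ref{lem:low} need neither binary inputs nor reversibility. They yield the following result, from which we derive Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:dmc}
Let $W$ be any DMC with $w_0>0$, and let $R>0$ and $0\le\rho\le R$. For all sequences satisfying \eqref{eq:seq}, and all positive integers $m'_n,L_n$ with $\frac1n\log m_n'\to R$ and $\frac1n\log L_n\to R-\rho$,
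\begin{equation}\label{eq:dmc}
E_{\uD}(R,\rho)=\Big|\limsup_{n\to\infty}-\frac1n\log\uS(n,m'_n,L_n)\Big|^+.
\end{equation}
In particular, neither side depends on the sequences.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:dmc}.\end{IEEEproof}

\section{Reflections}

The optimality of independent decoding found in~\cite{TTV2} is one end of a linear law. At the rates for which \eqref{eq:old} is positive, the exponent on a reversible channel rises from $E(R,W)-R$ to $E(R,W)$ as the number of absentees falls from a constant fraction to one. At higher rates, swaps compete with errors caused by absentees, and \eqref{eq:Gamma} describes this competition exactly.

Like \eqref{eq:old}, our formulas involve an optimization over codes, and we do not evaluate them at all parameters. By Proposition~\ref{prop:GV}, the natural closed form is equivalent to the tightness of the binary GV bound. To our knowledge that question is open, although the upper bounds of~\cite{MRRW} have recently been improved (see~\cite{AG,Barg}). Carrying those improvements over to $\Omega(z)$ could widen the range of \eqref{eq:capexplicit}. We also do not know whether $S_2$ can be omitted from \eqref{eq:dmc} for every DMC.

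\appendices

\section{Proof of Lemma~\ref{lem:up}}\label{app:up}

Draw $Y_i\sim P_i$ for all $1\le i\le m$, independently of each other and of $J$. The decoder sees the $Y_i$ with $i\notin J$. Its output corresponds to an injection $\sigma$ from the complement of $J$ to $\{1,\dots,m\}$, and it is correct when $\sigma$ is the identity. For $i\ne j$ define the \emph{gain} of the arc $i\to j$ as $G_{ij}\triangleq\psi_j(Y_i)/\psi_i(Y_i)$. Then
\begin{equation}\label{eq:means}
\EE G_{ij}=A_{ij},\qquad \EE[G_{ab}\chi_{ba}(Y_a)]=\EE[G_{ba}\chi_{ba}(Y_b)]=\tilde A_{ba}.
\end{equation}
The gain of a path or a cycle is the product of the gains of its arcs. Paths have distinct vertices.

We may assume $S_0\le1/4$, so the spectral norm of $A$ satisfies $\|A\|\le\sqrt{S_0}\le1/2$. Put $\lambda=\max\{1,kL/m\}$. Use a maximum likelihood (ML) decoder that breaks ties by minimizing the sum of the assigned indices.

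Call a path \emph{winning} if its gain exceeds $1$, or if its gain equals $1$ and it ends at a smaller index than it starts. An arc $i\to j$ is winning exactly when $j$ outranks $i$ at $Y_i$. If a winning path is cut in two, one of the parts is winning.

The arcs $i\to\sigma(i)\ne i$ form disjoint cycles and paths, and each path ends in $J$. An error therefore implies a cycle of gain at least $1$ or a winning path ending in $J$. By Markov's inequality, such a cycle exists with probability at most
\[
\sum_{\ell\ge2}\tr A^\ell\le S_0\sum_{\ell\ge2}\|A\|^{\ell-2}\le2S_0.
\]
This settles the case $k=0$.

Let $\mathcal G$ be the event that, for every $i$, we have $\rk_i(Y_i)\le L$ and no element of $J$ outranks $i$ at $Y_i$. Given $Y_i$ with $\rk_i(Y_i)\le L$, the second condition fails for $i$ with probability at most $(k/m)(\rk_i(Y_i)-1)$. Hence $\Pr\{\mathcal G^c\}\le\lambda S_1$.

Suppose that $\mathcal G$ holds, and let $i_0\to\dots\to i_\ell\in J$ be a shortest winning path ending in $J$. Then $\ell\ge2$. The part starting at $i_1$ is not winning, so the first arc is winning, and $\chi_{i_1i_0}(Y_{i_0})=1$. With $b=i_{\ell-1}$, the gain of the last arc is at most
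\[
M_b\triangleq\sum_{j\ne b}\Big(\one\{j\in J\}+\frac1L\Big)G_{bj}\chi_{bj}(Y_b).
\]
To see this, note that $b$ outranks $i_\ell$ at $Y_b$. If $\rk_{i_\ell}(Y_b)\le2L$, the term $j=i_\ell$ suffices. Otherwise, the $L$ indices $j$ of ranks $L+1,\dots,2L$ all have $\chi_{bj}(Y_b)=1$ and $G_{bj}\ge G_{bi_\ell}$. Consequently
\[
G_{i_0i_1}\chi_{i_1i_0}(Y_{i_0})\Big(\prod_{s=1}^{\ell-2}G_{i_si_{s+1}}\Big)M_{i_{\ell-1}}\ge1.
\]
The factors belonging to different $Y_i$ are independent, and $\EE M_b\le2\lambda u_b/L$ by \eqref{eq:means}. By Markov's inequality, the probability that this inequality holds for some $\ell\ge2$ and some distinct $i_0,\dots,i_{\ell-1}$ is at most
\[
\frac{2\lambda}L\sum_{\ell\ge2}u^{\mathsf T}A^{\ell-2}u\le4\lambda S_2.
\]
Altogether $D(\cC,k)\le2S_0+\lambda S_1+4\lambda S_2$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:low}}\label{app:low}

We keep the notation of Appendix~\ref{app:up}. A \emph{rival} is an injection that differs from the identity at one or two present bees and has at least the same likelihood. ML decoding with uniform tie-breaking is optimal. When a rival exists, it errs with probability at least $1/2$.

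We first deal with the $t$ extra columns in \eqref{eq:low}. On these columns, replace $W$ by the channel that moves probability $w_0$ from $y_0$ to a new erasure letter, for every input. This can only help the decoder, which may relabel erasures as $y_0$. Suppose that the first $n$ columns admit a rival. With probability at least $w_0^{2t}$, the last $t$ letters of the bees that it moves are all erased, and it remains a rival. So it suffices to bound from below the probability $q$ that a codebook $\cC\in\mathscr C(n,m)$ admits a rival.

We apply $\Pr\{N>0\}\ge(\EE N)^2/\EE N^2$ to three counts $N$ of rivals. Below, $c>0$ denotes absolute constants. A ratio $P_i(y)/P_j(y)$ depends only on the joint type of $(c_i,c_j,y)$. Hence all positive finite ratios lie in a set whose size is at most a polynomial $\Lambda=\Lambda(n)$.

\emph{Swaps.} Let $N$ count the unordered pairs of present bees with $G_{ij}G_{ji}\ge1$. Two given bees are present with probability at least $1/32$. Let $A_{ij}(s)$ be the part of the sum $A_{ij}$ on which $P_j/P_i=s$. This ratio equals $s$ with probability $s^{-1/2}A_{ij}(s)$ under $P_i$, and with probability $s^{1/2}A_{ij}(s)$ under $P_j$. Hence
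\begin{equation}\label{eq:tie}
\Pr\{G_{ij}G_{ji}=1\}=\sum_sA_{ij}(s)^2\ge A_{ij}^2/\Lambda,
\end{equation}
and $\EE N\ge cS_0/\Lambda$. For distinct $i,j,l$ we have $\EE[G_{ij}G_{ji}G_{il}G_{li}]\le A_{jl}A_{ij}A_{il}$. Splitting into equal, disjoint and overlapping pairs gives
\[
\EE N^2\le S_0+S_0^2+\tr A^3\le2(S_0+S_0^2),
\]
since $\tr A^3\le S_0^{3/2}$. Thus $q\ge c\Lambda^{-2}\min\{1,S_0\}$. This proves \eqref{eq:swap}, and it gives the bound in \eqref{eq:low} if $S_0>1/4$.

\emph{Passing to a subcode.} Let $S_0\le1/4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rows}
\sum_ir_i^2\le mS_0\le m/4.
\end{equation}
So we may choose $m'$ rows with $r_i\le1$. From now on, indices range over this subcode, and ranks, $A$, $r_i$, $u_b$, $S_0$, $S_1$, $S_2$ are computed within it. We have $r_i\le1$ and $\|A\|\le1/2$, and the swap bound on $q$ remains valid.

Form $J'$ by keeping each element of $J$ independently with probability $\kappa m/(kL)$. For distinct indices,
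\[
\Pr\{j\in J'\}\le\frac1L,\qquad\Pr\{j,j'\in J'\}\le\frac1{L^2},\qquad\Pr\{j\in J',\ a,b\notin J\}\ge\frac{\kappa}{32L}.
\]
Also, $j$ outranks $a$ at $Y_a$ with probability at most $A_{aj}$, by \eqref{eq:means}.

\emph{Single errors.} Let $N$ count the pairs $(a,j)$ such that $a\notin J$, $j\in J'$, $j$ outranks $a$ at $Y_a$, and $\rk_j(Y_a)\le L$. For given $Y_a$, exactly $\min\{L,\rk_a(Y_a)-1\}$ indices $j$ meet the last two conditions. So $\EE N\ge c\kappa S_1$.

In $\EE N^2$, the terms with $a=a'$ contribute at most $2S_1$. Those with $a\ne a'$ and $j=j'$ contribute at most $S_1\max_jr_j\le S_1$. The others contribute at most $S_1^2$. Therefore $q\ge c\kappa^2\min\{1,S_1\}$.

\emph{Chains.} If $S_2\le2\Lambda S_0$, the swap bound gives $q\ge c\Lambda^{-3}\min\{1,S_2\}$. So assume $S_2>2\Lambda S_0$. For distinct $a,b,j$ let
\[
I_{abj}\triangleq\chi_{ba}(Y_a)\,\chi_{bj}(Y_b)\,\one\{G_{ab}G_{bj}\ge1\}.
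\]
Color the indices red or blue by independent fair coins. Let $N$ be the sum of $I_{abj}$ over red $a\notin J$, blue $b\notin J$, and $j\in J'$. Each counted triple gives a rival $a\to b\to j$.

Let $\tilde A_{ba}(s)$ be the part of $\tilde A_{ba}$ on which $P_b/P_a=s$. The computation in \eqref{eq:tie}, together with \eqref{eq:means}, gives
\[
\sum_s\tilde A_{ba}(s)\tilde A_{bj}(s)\le\EE I_{abj}\le\tilde A_{ba}\tilde A_{bj}.
\]
Summed over $a\ne j$, the left side is at least $u_b^2/\Lambda-\sum_aA_{ba}^2$. So $\EE N\ge c\kappa(S_2/\Lambda-S_0)\ge c\kappa S_2/(2\Lambda)$. The right side gives $\frac1L\sum\EE I_{abj}\le S_2$.

For two counted triples $(a,b,j)$ and $(a',b',j')$, the colors force $\{a,a'\}\cap\{b,b'\}=\emptyset$. Three cases remain in $\EE N^2$.
\begin{enumerate}
\item $b=b'$. Use $I_{a'bj'}\le\chi_{ba'}(Y_{a'})\one\{\rk_{j'}(Y_b)\le2L\}$. The sum over $j'$ gives a factor of at most $1+2L/L=3$. The sum over $a'$ gives a factor of at most $1+r_b\le2$. The contribution is at most $6S_2$.
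\item $b\ne b'$ and $a\ne a'$. The two indicators are independent. The terms with $j\ne j'$ contribute at most $S_2^2$. Those with $j=j'$ contribute at most $S_2\max_j\sum_{b'}A_{jb'}r_{b'}\le S_2$.
\item $b\ne b'$ and $a=a'$. At each $y$, at most $2L$ indices have rank at most $2L$. Hence
\[
\sum_{a\ne b,b'}\EE\big[G_{ab}G_{ab'}\one\{\rk_a(Y_a)\le2L\}\big]\le2LA_{bb'},
\]
and so $\sum_a\EE[I_{abj}I_{ab'j'}]\le2LA_{bb'}\tilde A_{bj}\tilde A_{b'j'}$. The terms with $j=j'$ contribute at most $2\tr A^3\le S_0\le S_2$. The others contribute at most $\frac2Lu^{\mathsf T}Au\le S_2$.
\end{enumerate}
Thus $\EE N^2\le9S_2+S_2^2$, and $q\ge c\kappa^2\Lambda^{-2}\min\{1,S_2\}$.

The three counts together give $q\ge c\kappa^2\Lambda^{-3}\min\{1,S_0+S_1+S_2\}$, which proves \eqref{eq:low}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:tight}}\label{app:tight}

\emph{Step 1: A single-letter inequality.} Write $v_x(y)=\sqrt{W(y|x)}$. For a distribution $\nu$ on $\{0,1\}^2$, let $(X,X',Y)$ have law proportional to $\nu(x,x')v_x(y)v_{x'}(y)$, and put
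\[
F(\nu)\triangleq H(Y)+\EE\log W(Y|X),
\]
where $H(Y)$ is the Shannon entropy. The normalizing constant is at least $Z$, so $F$ is continuous on the simplex. We claim that $F(a\otimes a)\ge0$ for every distribution $a=(1-s,s)$.

Let $\bar v=(1-s)v_0+sv_1$ and $G=\sum_y\bar v^2$. The law of $Y$ is $\bar v^2/G$. Since $G\ln G\ge G-1$,
\[
(G\ln2)\,F(a\otimes a)\ge f(s)\triangleq G-1+2\sum_y\bar v\big[(1-s)v_0\ln v_0+sv_1\ln v_1-\bar v\ln\bar v\big].
\]
The function $f$ is continuously differentiable on $[0,1]$ and smooth inside. We have $f(0)=f(1)=0$. By \eqref{eq:rev},
\[
f'(0)=2(Z-1)+2\sum_yv_0v_1\ln\frac{v_1}{v_0}-2(Z-1)=0,
\]
and likewise $f'(1)=0$. Apart from $-2\sum_y\bar v^2\ln\bar v$, the terms of $f$ are quadratic in $s$. So $f^{(4)}=4\sum_y(v_1-v_0)^4/\bar v^2\ge0$. The remainder formula for Hermite interpolation gives $f(s)=f^{(4)}(\xi)s^2(1-s)^2/24\ge0$ for some $\xi\in(0,1)$. This proves the claim.

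\emph{Step 2: Codebooks with a bounded union bound.} Write $\Omega=\Omega(Z)$, and let
\[
e(\cC)\triangleq\sum_{i,y}P_i(y)\one\{\rk_i(y)\ge2\}.
\]
Fix $\varepsilon>0$. We show that, for all $n\ge n_0(\varepsilon,W)$,
\begin{equation}\label{eq:step2}
0<\Omega\le6\quad\Longrightarrow\quad e(\cC)\ge2^{-4\varepsilon n}\,\Omega.
\end{equation}
All constants and error terms in this step depend only on $\varepsilon$ and $W$.

Let $g=\sum_i\psi_i$ and $h=\sum_{i\ne j}\psi_i\psi_j$. Let $\psi_{(1)}(y)\ge\psi_{(2)}(y)$ be the two largest of the $\psi_i(y)$, so that $\psi_{(2)}^2\le h\le g^2$. Give $(I,I',Y)$ the law $\psi_i(y)\psi_j(y)/\Omega$ on $i\ne j$. Then $Y$ has law $h/\Omega$. Put
\[
\mathcal B\triangleq\{y:\psi_{(2)}(y)^2\ge2^{-3\varepsilon n}h(y)\},\qquad\eta\triangleq\Pr\{Y\in\mathcal B\}.
\]
We have $e(\cC)\ge\sum_y\psi_{(2)}^2\ge2^{-3\varepsilon n}\eta\Omega$, so it suffices to bound $\eta$ away from zero. We do so by estimating $\Xi\triangleq H(Y)+\EE\log P_I(Y)$ from both sides.

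Let $\Delta=|\log(\psi_I(Y)/\psi_{I'}(Y))|$. Given $(I,I')$, this logarithm is a sum of $n$ independent bounded terms, which have mean zero by \eqref{eq:rev}. Hence $\EE\Delta=O(\sqrt n)$. Use the symmetry between $I$ and $I'$, and the bound $\psi_I\psi_{I'}\le2^\Delta\psi_{(2)}^2$, to get
\begin{equation}\label{eq:Xiup}
\Xi=\log\Omega+\EE\log\frac{\psi_I(Y)\psi_{I'}(Y)}{h(Y)}\le-3\varepsilon n(1-\eta)+O(\sqrt n).
\end{equation}

For the other side we tensorize, as in proofs of logarithmic Sobolev inequalities. Let $Y_t$ now denote the $t$-th letter of $Y$, and $Y_{-t}$ the other letters. Given $Y_{-t}$, let $\lambda^t$ be the distribution on indices with $\lambda^t_i\propto\prod_{l\ne t}v_{c_{i,l}}(Y_l)$. Let $\nu_t$ be the law of $(c_{i,t},c_{j,t})$ when $i,j$ are drawn independently from $\lambda^t$ and conditioned to differ. Given $Y_{-t}$, the triple $(c_{I,t},c_{I',t},Y_t)$ has the law of Step~1 with $\nu=\nu_t$. Han's inequality $H(Y)\ge\sum_tH(Y_t|Y_{-t})$ therefore gives $\Xi\ge\sum_t\EE F(\nu_t)$.

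The law $\nu_t$ is within total variation distance $\sum_i(\lambda_i^t)^2\le\max_i\lambda^t_i$ of a product $a\otimes a$. By Step~1 and uniform continuity, there is $\theta>0$ such that $F(\nu_t)\ge-\varepsilon$ outside the event $\mathcal E_t=\{\max_i\lambda^t_i>\theta\}$. As $F$ is bounded,
\begin{equation}\label{eq:Xilow}
\Xi\ge-\varepsilon n-c_1\sum_t\Pr\{\mathcal E_t\}.
\end{equation}

It remains to compare $\Pr\{\mathcal E_t\}$ with $\eta$. Given $Y_{-t}$, we have $Y_t=y_0$ with probability at least $w_0$. If this happens on $\mathcal E_t$, then $\psi_{(1)}(Y)\ge\theta'g(Y)$, where $\theta'=\theta\sqrt{w_0}$. Given such a $Y$, the index $I$ has rank one with probability
\[
\frac{\psi_{(1)}(g-\psi_{(1)})}{h}\ge\frac{\psi_{(1)}(g-\psi_{(1)})}{g^2-\psi_{(1)}^2}\ge\frac{\theta'}2.
\]
If in addition $\Delta\le\varepsilon n$, then $\psi_{(2)}\ge\psi_{I'}\ge2^{-\varepsilon n}\theta'g$. For large $n$ this places $Y$ in $\mathcal B$. Thus
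\[
\tfrac12w_0\theta'\Pr\{\mathcal E_t\}\le\eta+\Pr\{\Delta>\varepsilon n\}=\eta+o(1).
\]
With \eqref{eq:Xiup} and \eqref{eq:Xilow} this gives $3\varepsilon(1-\eta)\le\varepsilon+c_2\eta+o(1)$. So $\eta\ge2\varepsilon/(3\varepsilon+c_2)-o(1)$, and \eqref{eq:step2} follows.

\emph{Step 3: Subsampling.} Take any codebook with $m\ge2$, and let $\xi=\min\{1/L,1/\Omega\}$. Keep each row independently with probability $\xi$. Let $\cC'$ be the resulting subcode and $\Omega'$ its value of $\Omega(Z)$. A pair $(i,y)$ contributes to $e(\cC')$ only if $i$ and an index outranking it at $y$ are both kept. Hence
\[
\EE\,e(\cC')\le\xi\sum_{i,y}P_i(y)\min\{1,\xi(\rk_i(y)-1)\}\le\xi S_1.
\]
Given that two specified rows are kept, the mean of $\Omega'$ is at most $2+\xi\Omega\le3$. So $\Omega'\le6$ with conditional probability at least $1/2$. Summing over pairs gives $\EE[\Omega'\one\{\Omega'\le6\}]\ge\xi^2\Omega/2$. Applying \eqref{eq:step2} to $\cC'$, we obtain
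\[
S_1\ge\tfrac12\,2^{-4\varepsilon n}\xi\Omega=\tfrac12\,2^{-4\varepsilon n}\min\{1,\Omega/L\}.
\]
Since $\varepsilon$ was arbitrary, the lemma follows. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:dmc}}\label{app:dmc}

Fix $\tau\in(0,1)$. For a blocklength $N$ let $n=\lceil(1-\tau)N\rceil$ and $t=N-n$. For large $N$ we have $m'_n\le m_N/2$ and $k_NL_n/m_N\ge2^{-\tau RN-o(N)}$. So \eqref{eq:low} gives
\[
-\frac1N\log\uD(N,m_N,k_N)\le\Big|-\frac1n\log\uS(n,m_n',L_n)\Big|^++2\tau\Big(R+\log\frac1{w_0}\Big)+o(1).
\]
Let $N\to\infty$ and then $\tau\to0$. The left side of \eqref{eq:dmc}, for any choice of $(m_n,k_n)$, is thus at most the right side, for any choice of $(m_n',L_n)$.

When $m_n'=m_n$, Lemma~\ref{lem:up} gives the opposite inequality, because $k_nL_n/m_n=2^{o(n)}$. Hence all these values coincide. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

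Let $m=\lceil2^{nR}\rceil$ and $L=\lceil2^{n(R-\rho)}\rceil\le m$. The quantity $T=\Omega(Z^2)+\Omega(Z)/L$ is within a factor $2$ of the bracket in \eqref{eq:Gamma}. By Lemma~\ref{lem:tight}, every codebook has $S\ge2^{-o(n)}\min\{1,T\}$. Theorem~\ref{thm:dmc} then gives $E_{\uD}\le|\Gamma|^+$.

Conversely, suppose that a codebook has $T\le1/4$. By \eqref{eq:rows} it has a subcode of $\lfloor m/2\rfloor$ rows with all $r_b\le1$. In any such subcode $u_b^2\le r_b^2\le r_b$. With \eqref{eq:union} this gives
\begin{equation}\label{eq:S12}
S_1+S_2\le2\Omega(Z)/L.
\end{equation}
So the subcode has $S\le2T$. Theorem~\ref{thm:dmc} with $m_n'=\lfloor m/2\rfloor$ gives $E_{\uD}\ge|\Gamma|^+$, and \eqref{eq:main1} is proved.

Now let $E(R,W)>R$, and let $\omega_n$ be the minimum of $\Omega(Z)$ over $\mathscr C(n,m)$. With the parameter $L$ set to $1$, the quantity $S_1$ is $m$ times the ordinary ML error probability. So \eqref{eq:union} and Lemma~\ref{lem:tight} give
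\[
2^{-o(n)}\min\{1,\omega_n\}\le mP_{\rm e}(n,m)\le\omega_n.
\]
Hence $\limsup_n-\frac1n\log\omega_n=E(R,W)-R>0$. Dropping $\Omega(Z^2)$ from \eqref{eq:Gamma} shows that $|\Gamma|^+\le E(R,W)-\rho$.

For the other direction, take $n$ with $\omega_n\le1$ and a codebook attaining $\omega_n$. Keep the $\lfloor m/2\rfloor$ rows with the smallest $r_b$. They satisfy $r_b\le2\omega_n/m\le1$, so this subcode has
\[
S_0\le\sum_br_b^2\le2\omega_n^2/m\le2\omega_n/L.
\]
With \eqref{eq:S12} we get $\uS(n,\lfloor m/2\rfloor,L)\le4\omega_n/L$. Theorem~\ref{thm:dmc} gives $E_{\uD}\ge E(R,W)-\rho$. \hfill$\blacksquare$

\section{Proofs of Propositions~\ref{prop:bounds} and~\ref{prop:GV}}\label{app:props}

\emph{Lower bound in Proposition~\ref{prop:bounds}.} Choose a uniformly random generator matrix with $\lceil nR\rceil$ rows. By Markov's inequality, some choice maps at most $n^22^{\lceil nR\rceil-n}\binom nd$ nonzero messages to weight $d$, for every $d$. In particular its minimum distance is at least $n\delta_\GV(R)-o(n)$. Summing over $d$ gives $\Omega(z)\le2^{n(2R-V(\delta_\GV(R),z))+o(n)}$ for both $z=Z$ and $z=Z^2$.

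\emph{Upper bound in Proposition~\ref{prop:bounds}.} Let $m=\lceil2^{nR}\rceil$ and $\delta_\LP(R)<\delta<1/2$, with $\delta\ge z/(1+z)$. It suffices to prove that every codebook satisfies
\begin{equation}\label{eq:LP}
\Omega(z)\ge m^2\,2^{-n(1-H(\delta))-o(n)}z^{\delta n}.
\end{equation}
This is a form of the known linear programming bound on the probability of undetected error~\cite{Lit,BA}. We include a proof in the style of~\cite{NS}.

Let $\tau=\frac12-\sqrt{\delta(1-\delta)}$, so that $H(\tau)<R$. Consider the subgraph of the cube $\{0,1\}^n$ induced by the ball of radius $\tau n$ about $0$. By~\cite{NS}, its largest eigenvalue satisfies $\lambda\ge2n\sqrt{\tau(1-\tau)}-o(n)=n(1-2\delta)-o(n)$. Let $f\ge0$ be its Perron eigenvector, extended by zero, with $\sum f^2=1$. The function $\hat f(x)=\sum_wf(w)(-1)^{w\cdot x}$ depends only on the weight $d=|x|$. It is a nonnegative combination of the Krawtchouk polynomials $K_l(d)$ with $l\le\tau n$.

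Let $\varphi(x)=(n-2|x|-\lambda+1)\hat f(x)^2$, and let $\mathsf N$ be the adjacency operator of the cube. Since $\mathsf Nf\ge\lambda f$, the Fourier coefficients of $\varphi$ are $(\mathsf Nf-(\lambda-1)f)*f\ge f*f\ge0$. The constant coefficient is at least $1$. Therefore $\sum_{i,j}\varphi(c_i\oplus c_j)\ge m^2$. The diagonal terms total at most $m(n+1)2^{nH(\tau)}=o(m^2)$. Also, $\varphi(x)>0$ only if $|x|\le\delta n+o(n)$. So \eqref{eq:LP} follows once we show that
\[
\hat f(d)^2\le2^{n(1-H(\delta))+o(n)}z^{d-\delta n}\qquad\text{for }d\le\delta n+o(n).
\]
For $d\ge\lfloor\delta n\rfloor$ this follows from Parseval's identity, which gives $\binom nd\hat f(d)^2\le2^n$. For smaller $d$, let $s=\sqrt{\delta/(1-\delta)}\ge\sqrt z$. If $l\le\tau n$ and $d\le\delta n$, then $n-2l\ge2n\sqrt{\delta(1-\delta)}\ge(n-d)s+d/s$. The recurrence
\[
(n-d)K_l(d+1)=(n-2l)K_l(d)-dK_l(d-1)
\]
then gives $K_l(d+1)\ge sK_l(d)>0$ by induction. So $\hat f(d)^2z^{-d}$ is nondecreasing up to $d=\lfloor\delta n\rfloor$, as required.

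\emph{Proposition~\ref{prop:GV}.} Assume 2), and let $\delta_\GV(R)<\delta<1/2$. Join two rows of a codebook if their distance is less than $\delta n$. This graph has independence number at most $2^{n(1-H(\delta))+o(n)}=o(m)$. By Tur\'an's theorem it has at least $m^22^{-n(1-H(\delta))-o(n)}$ edges. So \eqref{eq:LP} holds for all these $\delta$, and $\Gamma\le\Psi(\delta_\GV(R))$. Proposition~\ref{prop:bounds} and Theorem~\ref{thm:main} give 1).

If 2) fails, there are $R\in(0,1)$ and $\delta>\delta_\GV(R)$ such that codes with $\lceil2^{nR}\rceil$ words and distance at least $\delta n$ exist for infinitely many $n$. Then $\Gamma\ge\delta\log(1/Z)-2R$, whereas $|\Psi(\delta_\GV(R))|^+\le\delta_\GV(R)\log(1/Z)$. So 1) fails for small $p$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

\emph{The root and achievability.} The function $\Gamma$ is finite, and it is $1$-Lipschitz in $\rho$. Put $\gamma(R)=\Gamma(R,\beta R)$. Keeping a random set of $m'$ rows multiplies the mean of $\Omega(z)$ by at most $(m'/m)^2$. Deleting $t$ columns multiplies $\Omega(z)$ by at most $z^{-t}$. For $0<\varepsilon<R$ and $0<\tau<1$, these operations give
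\[
\gamma(R-\varepsilon)\ge\gamma(R)+\varepsilon,\qquad\gamma\Big(\frac R{1-\tau}\Big)\ge\frac{\gamma(R)+2\tau\log Z}{1-\tau}.
\]
So $\gamma$ is continuous and decreases strictly to $-\infty$. It is positive for small $R$ by Proposition~\ref{prop:bounds}. Hence it has a unique root $R_\beta^*$. For $R<R_\beta^*$, Theorem~\ref{thm:main} gives $\liminf_n\uD=0$.

\emph{Strong converse.} Let $R>R_\beta^*$, and let $\varepsilon>0$ be small. Divide the bees into $q=\lceil2^{\varepsilon n}\rceil$ fixed groups whose sizes $m_g$ differ by at most one. Let $k_g$ be the number of absentees in group $g$. Tell the decoder the group of each observed barcode. Given this information, the groups pose independent identification problems. So
\begin{equation}\label{eq:groups}
1-\uD(n,m,k)\le\EE\prod_{g=1}^q\big(1-\uD(n,m_g,k_g)\big).
\end{equation}

Suppose that $\beta>0$. By continuity, choose $\varepsilon<\beta R$ with $\Gamma(R-\varepsilon,\beta R-\varepsilon)<0$. Each $k_g$ is hypergeometric, with mean $\mu_g=km_g/m\to\infty$ and variance at most $\mu_g$. By the inequalities of Chebyshev and Markov, with probability $1-o(1)$ at least half of the groups have $\mu_g/2\le k_g\le3\mu_g/2\le3m_g/4$. Apply Theorem~\ref{thm:main} to the pair $(m_g,k_g)$ in this range that minimizes $\uD$ at each $n$. It shows that $\uD(n,m_g,k_g)\ge2^{-o(n)}$ uniformly in the range. So the right side of \eqref{eq:groups} is at most $o(1)+(1-2^{-o(n)})^{q/2}$, which tends to $0$.

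Suppose that $\beta=0$. Choose $\varepsilon$ with $\Gamma(R-2\varepsilon,0)<0$. A codebook with $M=\lceil2^{n(R-2\varepsilon)}\rceil$ rows has $\Omega(Z)\le M\sqrt{\Omega(Z^2)}$. So by \eqref{eq:Gamma}, for large $n$ every codebook with at least $M$ rows has $S_0=\Omega(Z^2)\ge1$. For large $n$ we also have $m_g\ge M$ and $k_g\le k\le3m_g/4$. By \eqref{eq:swap}, the right side of \eqref{eq:groups} is at most $(1-1/Q(n))^q$, which tends to $0$.

\emph{The closed form.} We claim that $R_0(z)/2\ge R_1(z)$ for $0.45\le z<1$. With $\theta=(1-z)/(1+z)$, the two sides are $\frac12\log(1+\theta)$ and $H\big((1-\sqrt{1-\theta^2})/2\big)$. Both vanish at $\theta=0$, and the first is concave. The second is convex, because its derivative at $\theta=1/\cosh x$ is $x/(\ln2\,\sinh x)$, which increases with $\theta$. It therefore suffices to check $z=0.45$, where $R_0(z)/2>0.231>R_1(z)$.

Let $Z^2\ge0.45$. By the claim, $R_0(Z)/(1+\beta)\ge R_1(Z)$ and $R_0(Z^2)/2\ge R_1(Z^2)$. The upper bound in Proposition~\ref{prop:bounds} thus gives $\gamma\le0$ at both rates appearing in \eqref{eq:capexplicit}. The lower bound gives
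\[
\gamma(R)\ge\min\{R_0(Z)-(1+\beta)R,\ R_0(Z^2)-2R\},
\]
which is positive below the smaller of them. This proves \eqref{eq:capexplicit}. \hfill$\blacksquare$

\end{document}
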